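\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\title{Stable Orbitopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the convex hull of the $SO(n)$-orbit of a vector that is fixed by
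$SO(n-k)$, where $n\ge 20k$. For irreducible representations we determine
which of these orbitopes are spectrahedra: they are the points, the balls, and
the Schur-Horn orbitopes. None of the others is even the projection of a
spectrahedron. This follows from a universality theorem. In any representation
that involves tensors of order three or more, every compact convex
semi-algebraic set is a linear image of a face of the orbitope, once $n/k$
exceeds a bound that depends only on that set. The proof rests on the monogamy
of entanglement. We also treat $SU(n)$ and $Sp(n)$, invariant tensor norms,
and calibrations.
\end{abstract}

\maketitle

\section{Introduction}

Let a compact group $G$ act linearly on a real vector space $V$. The convex
hull of an orbit $G\cdot v$ is called an \emph{orbitope}. Sanyal, Sottile and
Sturmfels \cite{SSS} organized the study of these convex bodies around ten
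questions. They asked, among other things, for the faces of orbitopes
(Question~2), for a characterization of the $SO(n)$-orbitopes that are
spectrahedra (Question~8), and whether all orbitopes are projected
spectrahedra (Question~9). Here a \emph{spectrahedron} is the solution set of
a linear matrix inequality, and a \emph{projected spectrahedron} is a linear
image of one.

These questions are well understood when $V$ is polar in the sense of Dadok
\cite{Dadok}. Biliotti, Ghigi and Heinzner \cite{BGH} described the faces of
polar orbitopes. Kobert and Scheiderer \cite{KS} proved that all of them are
spectrahedra, extending results of \cite{SSS,SPW}. In the other direction,
Scheiderer \cite{Sch} answered Question~9 negatively by showing that most
Veronese orbitopes are not projected spectrahedra. Further examples come from
curvature operators \cite{BKM}, separable states \cite{Faw}, and tori
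\cite[\S4]{KS}. Apart from the tori, these examples are special orbits of
highest weight type, on which the linear functions are known explicitly. An
irreducible representation of $SO(n)$ typically has many orbits, in continuous
families, and no comparable description is available for them.

This article treats all orbits, in all irreducible representations, in a
stable range. We say that $v$ has \emph{support at most $k$} if it is fixed by
$SO(N)$ for some subspace $N\subseteq\R^n$ of codimension at most $k$. Our
first main result, Theorem~\ref{thm:class}, reads as follows.

\smallskip
\emph{Let $v\neq0$ be a vector of support at most $k$ in an irreducible
$SO(n)$-module $V$, with $n\ge20k$. If $V$ is $\R$, $\R^n$, $\wedge_2\R^n$, or
the space of traceless symmetric matrices, then the orbitope of $v$ is a
spectrahedron. Otherwise it is not a projected spectrahedron.}
\smallskip

The bound does not depend on the representation, and the orbits it covers have
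dimension up to nearly a tenth of $\dim SO(n)$. The classification is a
consequence of our second main result, which concerns faces. Outside the four
listed modules, the faces of these orbitopes are \emph{universal}: as $n/k$
grows, their linear images exhaust all compact convex semi-algebraic sets. The
source of this behavior is visible in a small case.

\begin{example}\label{ex:rankone}
Let $E=\Sym_2\R^4\subset\R^4\otimes\R^4$. The tensors $e\otimes y\otimes z$,
with unit vectors $e\in E$ and $y,z\in\R^4$, form one orbit of
$O(10)\times O(4)\times O(4)$. The inner product $\inner{e,y\otimes z}$ is a
linear function of the tensor. Its maximum is $1$, and this is attained
exactly when $z=\pm y$ and $e=y\otimes z$. The corresponding face of the
orbitope is
\[
 \conv\{\,y\otimes y\otimes y\otimes y \,:\, y\in\sphere^3\,\}.
\]
This is the Veronese orbitope dual to the non-negative quartics in four
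variables. Thus one factor of a tensor of order three can be forced to copy
the other two. A link of this kind between tensor norms and separable states
appears in \cite{HM}. \qed
\end{example}

For a general orbit we cannot compute the analogous face. It may be the convex
hull of infinitely many orbits of a subgroup. We locate a useful subface
indirectly, by selecting a point that is as entangled as possible.

Section~\ref{sec:setup} collects what we need about Veronese orbitopes and
proves the monogamy lemma behind that selection. Section~\ref{sec:tensor}
extends Example~\ref{ex:rankone} to arbitrary invariant sets of tensors of low
multilinear rank, with an application to tensor norms.
Section~\ref{sec:stable} contains the universality theorem
(Theorem~\ref{thm:main} and Corollary~\ref{cor:universal}), the
classification, and its analogs for $SU(n)$ and $Sp(n)$. We do not settle
Question~8 for vectors of large support or for reducible modules built from
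vectors and matrices. These cases are stated as problems at the end of that
section.

The last two sections sharpen the results for tensors of order three. In
Section~\ref{sec:cubic} we show that, for $n\ge27k$, their orbitopes have
non-exposed faces and are not basic semi-algebraic. This addresses Questions~1
and~4 of \cite{SSS}. In Section~\ref{sec:grass} we construct calibrations
whose calibrated planes realize any given compact real algebraic set.

\section{Setup and Tools}\label{sec:setup}

All vector spaces are Euclidean and finite-dimensional, and $k\ge1$ is an
integer. Faces need not be exposed. We use the following facts freely. A face
of a face is a face. The preimage of a face under a linear map between convex
sets is a face. A face of $K$ is the intersection of $K$ with an affine space.
Hence faces and linear images of projected spectrahedra are again projected
spectrahedra.

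\subsection{Veronese orbitopes}
Our reference object is the \emph{Veronese orbitope}
\[
 \cV_m\,=\,\conv\{\,y^{\otimes4}\,:\,y\in\sphere^{m-1}\,\},
\]
which is denoted $\cV_{m,4}$ in \cite[\S6]{SSS}. Its linear functions are the
quartic forms in $y$. The dual cone of a projected spectrahedron is a
projected spectrahedron, whereas the cone of non-negative quartics in four
variables is not one \cite[Corollary~4.25]{Sch}. This gives the following.

\begin{theorem}[Scheiderer \cite{Sch}]\label{thm:sch}
The orbitope $\cV_4$ is not a projected spectrahedron.
\end{theorem}

The faces of the Veronese orbitopes are universal, by the usual reduction of
polynomial equations to quadrics.

\begin{lemma}\label{lem:quadrics}
Let $Y\subset\R^r$ be a non-empty compact real algebraic set. There is a set
$Z\subset\sphere^{m-1}$, cut out by quadratic forms in $y_0,\dots,y_{m-1}$,
on which $y_0^2$ is a positive constant, such that
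$y\mapsto(y_1/y_0,\dots,y_r/y_0)$ is a trivial four-sheeted covering $Z\to Y$.
\end{lemma}

\begin{proof}
Introduce a coordinate for each non-linear monomial up to the largest degree
in the equations of $Y$. This identifies $Y$ with a compact set $Y'$ defined
by equations of degree at most two. Choose $c$ with $|x|^2<c$ on $Y'$, and add
a coordinate $s$ with $|x|^2+s^2=c$. Homogenize all equations to degree two
using $y_0$. On the unit sphere, the last equation gives $y_0^2=1/(1+c)$. The
four sheets correspond to the signs of $y_0$ and $s$.
\end{proof}

\begin{proposition}\label{prop:veronese}
Every non-empty compact convex semi-algebraic set $C$ is a linear image of a
face of $\cV_m$ for some $m\ge3$.
\end{proposition}

\begin{proof}
By the finiteness theorem \cite[Theorem~2.7.2]{BCR}, $C$ is a finite union of
sets of the form $\{g_1\ge0,\dots,g_l\ge0\}$. Replacing $g_j\ge0$ by
$g_j=s_j^2$ shows that $C$ is a coordinate projection of a compact real
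algebraic set $Y$. Take $Z$ as in Lemma~\ref{lem:quadrics}. The sum of the
squares of its equations exposes the face $\conv\{y^{\otimes4}:y\in Z\}$. On
$Z$, the function $y_j/y_0$ is a constant multiple of the quartic form
$y_0y_j|y|^2$. So this face maps linearly onto $\conv(Y)$, and then onto $C$.
\end{proof}

\subsection{Monogamy}
A \emph{state} on $W=W_1\otimes W_2$ is a positive semidefinite operator of
trace one. For $\psi\in W$, let $[\psi]$ be the operator
$w\mapsto\inner{\psi,w}\psi$ on $W$. We also regard $\psi$ as a matrix, with
rows indexed by $W_1$ and columns by $W_2$, and we set
\[
 q(\psi)\,=\,\|\psi\psi^T\|\,=\,\|\psi^T\psi\|,
\]
where $\|\cdot\|$ is the Frobenius norm. For a state $\rho$ we define
\begin{equation}\label{eq:roof}
 Q(\rho)\,=\,\sup\Bigl\{\,\sum_jq(\psi_j)\ :\ \rho=\sum_j[\psi_j]\,\Bigr\},
\end{equation}
where the sums are finite. This is the roof construction of entanglement
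theory \cite{Vidal}. Small values of $Q$ indicate strong entanglement.

\begin{lemma}\label{lem:roof}
The supremum in \eqref{eq:roof} is attained. The function $Q$ is continuous
and concave. It is unchanged when $W_1$ and $W_2$ are mapped isometrically
into other spaces.
\end{lemma}

\begin{proof}
The pair $([\psi],q(\psi))$ is homogeneous of degree two in $\psi$. By
Carath\'eodory's theorem for cones, it suffices to use $l=1+(\dim W)^2$ terms
in \eqref{eq:roof}. The decompositions with $l$ terms are given by the columns
of $\rho^{1/2}U$, where $U:\R^l\to W$ satisfies $UU^T={\rm Id}$. These $U$
form a compact set that does not depend on $\rho$, which gives attainment and
continuity. Concavity follows by scaling and concatenating decompositions. The
last claim holds because all $\psi_j$ lie in the range of $\rho$.
\end{proof}

Let $M=\R^m$, and suppose that $W_1=A\otimes M$ and $W_2=B\otimes M$. A state
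$\rho$ on $W_1\otimes W_2$ has the partial traces $\rho_{AB}$ on $A\otimes B$
and $\rho_{MM}$ on $M\otimes M$. Let $p(\rho)$ denote the biquadratic form
\[
 p(\rho)(a,b)\,=\,\inner{a\otimes b,\ \rho_{MM}(a\otimes b)}
 \qquad\hbox{for } a,b\in M.
\]
Thus $p$ is a linear map to $\Sym_2M\otimes\Sym_2M$. That space contains the
orbitope of \emph{separable forms},
\[
 \Sigma_m\,=\,\conv\{\,yy^T\otimes zz^T\,:\,y,z\in\sphere^{m-1}\,\}.
\]
The linear function $yy^T\otimes zz^T\mapsto\inner{y,z}^2$ is maximal exactly
when $z=\pm y$. It exposes $\cV_m$ as a face of $\Sigma_m$.

The next lemma says that if $A\otimes B$ accounts for all the entanglement in
$\rho$, then none is left for $M\otimes M$. The idea comes from quantum
information theory. Related statements for complex states are due to Yang,
Horodecki, Horodecki and Synak-Radtke \cite{YHHS} and to Gour and Guo
\cite{GG1,GG2}. We prove the real version that we need.

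\begin{lemma}\label{lem:monogamy}
Every state $\rho$ on $(A\otimes M)\otimes(B\otimes M)$ satisfies
$Q(\rho)\le Q(\rho_{AB})$. If equality holds, then $p(\rho)\in\Sigma_m$.
\end{lemma}

\begin{proof}
Let $\psi\in(A\otimes M)\otimes(B\otimes M)$. Contracting the second copy of
$M$ with $b\in M$ gives a matrix $\psi_b\in(A\otimes M)\otimes B$. Contracting
also the first copy with $a\in M$ gives $\psi_{ab}\in A\otimes B$. If $a$ and
$b$ run through any two orthonormal bases of $M$, then
\[
 \psi\psi^T=\sum_b\psi_b\psi_b^T,\qquad
 \psi_b^T\psi_b=\sum_a\psi_{ab}^T\psi_{ab},\qquad
 [\psi]_{AB}=\sum_{a,b}[\psi_{ab}].
\]
The first two identities and the triangle inequality imply
\begin{equation}\label{eq:triangle}
 q(\psi)\ \le\ \sum_bq(\psi_b)\ \le\ \sum_{a,b}q(\psi_{ab}).
\end{equation}
Fix an optimal decomposition of $\rho$ and sum \eqref{eq:triangle} over its
terms. By the third identity, the matrices on the right form a decomposition
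of $\rho_{AB}$. Hence $Q(\rho)\le Q(\rho_{AB})$.

Suppose that equality holds, and let $\psi\neq0$ be a term of the fixed
decomposition. Then \eqref{eq:triangle} consists of equalities, for every
choice of the bases. The Frobenius norm is Euclidean, so each
$\psi_b\psi_b^T$ is a non-negative multiple of $\psi\psi^T$. Every unit vector
belongs to some orthonormal basis. Taking traces to find the multiple, we get
\[
 \psi_b\psi_b^T\,=\,\beta(b)\,\psi\psi^T\quad\hbox{for all }b\in M,
 \qquad\hbox{where }\ \beta(b)=|\psi_b|^2/|\psi|^2 .
\]
Pair this identity with ${\rm Id}_A\otimes aa^T$. The result is
\[
 |\psi_{ab}|^2\,=\,\alpha(a)\beta(b),
 \qquad\hbox{where }\ \alpha(a)=\Tr\bigl(({\rm Id}_A\otimes aa^T)\psi\psi^T\bigr).
\]
Both $\alpha$ and $\beta$ are positive semidefinite quadratic forms. Now
$p(\rho)(a,b)$ is the sum of the numbers $|\psi_{ab}|^2$ over all terms
$\psi$. So $p(\rho)$ is a non-negative combination of forms
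$\inner{a,y}^2\inner{b,z}^2$ with unit vectors $y$ and $z$. Summing over
orthonormal bases for $a$ and $b$ shows that the coefficients add up to
$\Tr(\rho)=1$.
\end{proof}

\section{Tensor Orbitopes}\label{sec:tensor}

In this section the group is $O(E)\times O(W_1)\times O(W_2)$, acting on
$E\otimes W_1\otimes W_2$. With two factors instead of three, one obtains the
Fan orbitopes of \cite[\S4.3]{SSS}, which are spectrahedra. A tensor has
\emph{multilinear rank at most $k$} if it lies in a tensor product of
subspaces of dimension at most $k$. For later use, we allow arbitrary compact
unions of orbits.

\begin{theorem}\label{thm:tensor}
Suppose that $\dim E\ge k\binom{m+1}{2}$ and $\dim W_1,\dim W_2\ge km$. Let
$\cT\subset E\otimes W_1\otimes W_2$ be a compact invariant set of tensors of
multilinear rank at most $k$ that contains a non-zero tensor. Then some face
of $\conv(\cT)$ maps linearly onto $\cV_m$.
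\end{theorem}

We first pass from tensors to states. Regard a tensor as a linear map
$T:W\to E$, where $W=W_1\otimes W_2$, and write $|T|=(T^TT)^{1/2}$. Rescale
$\cT$ so that the maximum of $\Tr|T|$ on $\cT$ is $1$. Then
\[
 \cS\,=\,\{\,|T|\ :\ T\in\cT,\ \Tr|T|=1\,\}
\]
is a non-empty compact set of states, invariant under $O(W_1)\times O(W_2)$.
For a subspace $L\subseteq W$, let $\cK_L$ be the convex hull of the states in
$\cS$ whose range lies in $L$. The map $T\mapsto|T|$ is not linear, but it
becomes linear on suitable faces.

\begin{lemma}\label{lem:polar}
Let $J:W\to E$ be isometric on $L$ and zero on $L^\perp$. If $\cK_L$ is
non-empty, then $\{J\rho:\rho\in\cK_L\}$ is an exposed face of $\conv(\cT)$,
and $T\mapsto J^TT$ maps it isomorphically onto $\cK_L$.
\end{lemma}

\begin{proof}
Let $T=\sum_is_ie_iw_i^T$ be a singular value decomposition of $T\in\cT$, with
all $s_i>0$. Then
\[
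 \Tr(J^TT)\,=\,\sum_is_i\inner{Jw_i,e_i}\,\le\,\sum_is_i\,\le\,1.
\]
Equality holds if and only if $\sum_is_i=1$ and $Jw_i=e_i$ for all $i$. In
that case $w_i\in L$, so $|T|$ is a state in $\cS$ with range in $L$, and
$T=J|T|$.

Conversely, let $\rho=|T'|\in\cS$ have range in $L$, where $T'\in\cT$. Then
$(J\rho)^T(J\rho)=\rho^2=T'^TT'$. Hence $J\rho$ and $T'$ differ by an element
of $O(E)$, and $J\rho\in\cT$. Moreover $J^TJ\rho=\rho$ has trace one. So the
maximizers of $\Tr(J^TT)$ on $\cT$ are exactly these tensors $J\rho$. Taking
convex hulls proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
Choose $\rho_0\in\cS$ that minimizes $Q$, and put $Q_0=Q(\rho_0)$. Concavity
gives $Q\ge Q_0$ on $\conv(\cS)$. By the rank hypothesis, there are subspaces
$A\subseteq W_1$, $B\subseteq W_2$ and $R\subseteq A\otimes B$, each of
dimension $k$, such that $R$ contains the range of $\rho_0$. We view $\rho_0$
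as a state on $A\otimes B$. Fix isometric embeddings of $A\otimes M$ in $W_1$
and of $B\otimes M$ in $W_2$, and set
\[
 L\,=\,R\otimes\Sym_2M\ \subseteq\ (A\otimes B)\otimes(M\otimes M)\ \subseteq\ W.
\]
For $y\in\sphere^{m-1}$, tensoring with $y$ defines isometric maps $A\to W_1$
and $B\to W_2$. These extend to orthogonal transformations of $W_1$ and $W_2$.
Therefore
\begin{equation}\label{eq:family}
 \rho_y\,=\,\rho_0\otimes[y\otimes y]
\end{equation}
lies in $\cS$, and it has range in $L$. Since $\dim L\le\dim E$,
Lemma~\ref{lem:polar} identifies $\cK_L$ with a face of $\conv(\cT)$. It
remains to find a face of $\cK_L$ that maps onto $\cV_m$.

Consider the compact convex set $D=\{\rho_{AB}:\rho\in\cK_L\}$. It contains
$\rho_0=(\rho_y)_{AB}$. By Lemma~\ref{lem:monogamy},
\begin{equation}\label{eq:sandwich}
 Q_0\ \le\ Q(\rho)\ \le\ Q(\rho_{AB})\qquad\hbox{for all }\rho\in\cK_L.
\end{equation}
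Thus $\rho_0$ minimizes $Q$ on $D$. Let $D_0$ be the face of $D$ that has
$\rho_0$ in its relative interior. A concave function that attains its minimum
at a relative interior point is constant, so $Q=Q_0$ on $D_0$. The preimage
\[
 \Psi\,=\,\{\,\rho\in\cK_L\ :\ \rho_{AB}\in D_0\,\}
\]
is a face of $\cK_L$ that contains every $\rho_y$. On $\Psi$, both
inequalities in \eqref{eq:sandwich} are equalities. Lemma~\ref{lem:monogamy}
now gives $p(\Psi)\subseteq\Sigma_m$. As $\cV_m$ is a face of $\Sigma_m$, the
set
\begin{equation}\label{eq:face}
 \Phi\,=\,\{\,\rho\in\Psi\ :\ p(\rho)\in\cV_m\,\}
\end{equation}
is a face of $\Psi$. We have $p(\rho_y)=yy^T\otimes yy^T$ for all $y$. Hence
$\rho_y\in\Phi$ and $p(\Phi)=\cV_m$.
\end{proof}

Semidefinite programming is useful for recovering matrices of low rank because
the nuclear norm ball has extreme points of rank one and is a spectrahedron;
see \cite[\S4.3]{SSS}. No invariant norm on tensors of higher order combines
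low rank with a semidefinite representation.

\begin{corollary}\label{cor:norm}
Let $d\ge3$, $n_1\ge10k$ and $n_2,n_3\ge4k$. Consider a norm on
$\R^{n_1}\otimes\cdots\otimes\R^{n_d}$ that is invariant under
$O(n_1)\times\cdots\times O(n_d)$. If the extreme points of its unit ball have
multilinear rank at most $k$, then that ball is not a projected spectrahedron.
\end{corollary}

\begin{proof}
Contract the last $d-3$ factors with fixed unit vectors, and let $\cT$ be the
image of the closure of the set of extreme points. Then $\conv(\cT)$ is the
image of the ball. Apply Theorem~\ref{thm:tensor} with $m=4$, and then
Theorem~\ref{thm:sch}.
\end{proof}

The Euclidean norm on $(\R^k)^{\otimes d}$ shows that the linear dependence on
$k$ is of the right order.

\section{Stable Orbitopes}\label{sec:stable}

\subsection{The special orthogonal group}
We recall some representation theory from \cite[Chapters~8 and~10]{GW}.
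Suppose that $n>2k$, and that an irreducible $SO(n)$-module contains a
non-zero vector of support at most $k$. By the branching rule, its highest
weight is a partition $\lambda$ with at most $k$ parts. Let $d=|\lambda|$. The
module is then isomorphic to the space $V_\lambda\subseteq(\R^n)^{\otimes d}$
of traceless tensors in the image of a Young symmetrizer of shape $\lambda$.

If a module is spanned by vectors of support at most $k$, then all its
irreducible summands are of this form. Its \emph{degree} is the largest
$|\lambda|$ that occurs. The irreducible modules of degree at most two are
\begin{equation}\label{eq:list}
 \R,\qquad \R^n,\qquad \wedge_2\R^n,\qquad \{S\in\Sym_2\R^n:\Tr(S)=0\}.
\end{equation}
Each of the other modules has a trilinear quotient of the following kind.

\begin{lemma}\label{lem:block}
Let $\lambda$ have at most $k$ parts, with $d=|\lambda|\ge3$. Fix an
orthogonal decomposition $\R^n=E\oplus W_1\oplus W_2\oplus F$ in which $E$,
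$W_1$, $W_2$ have dimension at least $k+2$ and $\dim F\ge2k$. There is a
non-zero linear map
\[
 \tau\ :\ V_\lambda\ \longrightarrow\ E\otimes W_1\otimes W_2
\]
that is equivariant for $O(E)\times O(W_1)\times O(W_2)$. It sends vectors of
support at most $k$ to tensors of multilinear rank at most $k$.
\end{lemma}

\begin{proof}
Choose non-zero isotropic vectors $e,w_1,w_2$ in the complexifications of
$E,W_1,W_2$, and a basis $f_1,\dots,f_k$ of an isotropic subspace of
$F\otimes\C$. These $k+3$ vectors span an isotropic subspace $U\subset\C^n$.
All tensors in $U^{\otimes d}$ are traceless, so $V_\lambda\otimes\C$ contains
the Schur module of shape $\lambda$ for $GL(U)$.

Remove three corner boxes from $\lambda$, one after another, and label them
$k+3$, $k+2$, $k+1$ in that order. Label every remaining box by its row. This
tableau is semistandard. Hence the Schur module has a non-zero weight vector
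$t$ that has degree one in each of $e,w_1,w_2$. After permuting the tensor
factors, $t$ has a non-zero component in the complexification of
$E\otimes W_1\otimes W_2\otimes F^{\otimes(d-3)}$. Define $\tau$ by taking
this component and contracting the last $d-3$ factors with real basis vectors
of $F$, chosen so that $t$ does not go to zero. This real linear map is
equivariant and non-zero.

Let $x\in V_\lambda$ be fixed by $SO(N)$, where $N$ has codimension at most
$k$. Then $\tau(x)$ is fixed by $SO(N\cap E)$. Since $\dim(N\cap E)\ge2$, the
fixed space of that group in $E$ is the orthogonal complement $E'$ of
$N\cap E$. Thus $\tau(x)\in E'\otimes W_1\otimes W_2$ with $\dim E'\le k$. The
same argument applies to $W_1$ and $W_2$.
\end{proof}

We can now prove the universality theorem. It applies to orbitopes and, more
generally, to convex hulls of compact unions of orbits.

\begin{theorem}\label{thm:main}
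Let $m\ge3$ and $n\ge\frac12(m+1)(m+4)\,k$. Let $X$ be a compact invariant set
of vectors of support at most $k$ in an $SO(n)$-module. If the span of $X$ has
degree at least three, then some face of $\conv(X)$ maps linearly onto
$\cV_m$.
\end{theorem}

\begin{proof}
We have $\frac12(m+1)(m+4)=\binom{m+1}{2}+2m+2$. So we can decompose $\R^n$ as
in Lemma~\ref{lem:block}, with $\dim E=k\binom{m+1}{2}$ and
$\dim W_1=\dim W_2=km$. Project the span of $X$ onto a summand $V_\lambda$
with $|\lambda|\ge3$, and compose with the map of that lemma. We write $\tau$
for the composition.

The set $\cT=\tau(X)$ is compact, contains a non-zero tensor, and consists of
tensors of multilinear rank at most $k$. It is invariant under
$SO(E)\times SO(W_1)\times SO(W_2)$. Each of its elements is fixed by some
reflection in each factor, so $\cT$ is invariant under the full orthogonal
groups. Theorem~\ref{thm:tensor} provides a face of
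$\conv(\cT)=\tau(\conv(X))$ that maps onto $\cV_m$. Its preimage in $\conv(X)$
is the desired face.
\end{proof}

Combining this with Proposition~\ref{prop:veronese} yields the following.

\begin{corollary}\label{cor:universal}
For every non-empty compact convex semi-algebraic set $C$ there is a constant
$c$ with the following property. If $v$ has support at most $k$ and generates
an $SO(n)$-module of degree at least three, and if $n\ge ck$, then $C$ is a
linear image of a face of $\conv(SO(n)\cdot v)$.
\end{corollary}

So the obstruction is not specific to semidefinite programming. Consider any
class of convex sets that is closed under faces and linear images. If it
contains such orbitopes with $n/k$ unbounded, then it contains all compact
convex semi-algebraic sets. For spectrahedra we obtain an explicit bound.

\begin{theorem}\label{thm:class}
Let $v\ne0$ have support at most $k$, where $n\ge20k$, and let $V$ be the
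$SO(n)$-module generated by $v$. If $\conv(SO(n)\cdot v)$ is a projected
spectrahedron, then $V$ has degree at most two. If $V$ is irreducible, then
the following are equivalent:
\begin{enumerate}
\item the orbitope $\conv(SO(n)\cdot v)$ is a spectrahedron;
\item the orbitope $\conv(SO(n)\cdot v)$ is a projected spectrahedron;
\item the module $V$ is one of the four in \eqref{eq:list}.
\end{enumerate}
\end{theorem}

\begin{proof}
If the degree is at least three, then Theorem~\ref{thm:main} with $m=4$ shows
that $\cV_4$ is a linear image of a face. The first assertion, and with it
(2)$\,\Rightarrow\,$(3), follows from Theorem~\ref{thm:sch}. The implication
(1)$\,\Rightarrow\,$(2) is trivial. In case (3), the vector $v$ is fixed by a
reflection, so its orbits under $SO(n)$ and $O(n)$ agree. The orbitope is then
a point, a ball, or a Schur-Horn orbitope. The latter are spectrahedra by
\cite[Theorems~3.4 and~3.15]{SSS}.
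\end{proof}

\begin{example}
Let $f$ be a form of degree $d\ge3$ in $x_1,\dots,x_k$, and regard it as a
form in $n\ge20k$ variables. If $f\neq0$, then $f$ is not divisible by
$x_1^2+\cdots+x_n^2$, so its harmonic part of degree $d$ is non-zero. Hence
the convex hull of the rotations of $f$ is never a projected spectrahedron.
The same holds for every non-zero element of $\wedge_d\R^k$, and for every
non-zero Weyl curvature tensor on $\R^k$, extended by zero to $\R^n$. \qed
\end{example}

\subsection{Unitary and symplectic groups}
Let $G$ be $SU(n)$ or $Sp(n)$, and let $V$ be a real irreducible $G$-module.
Suppose that $v\in V$ is non-zero and fixed by $SU(n-k)$ or $Sp(n-k)$,
respectively. By the branching rules \cite[Chapter~8]{GW}, an irreducible
summand of $V\otimes\C$ has a highest weight $\lambda\in\mathbb{Z}^n$ with at
most $2k$ non-zero entries. For $SU(n)$ we normalize it so that
$\lambda_{k+1}=\cdots=\lambda_{n-k}=0$. Put $d=\sum_i|\lambda_i|$.

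\begin{theorem}\label{thm:classical}
Suppose that $n\ge40k$ for $SU(n)$ and $n\ge80k$ for $Sp(n)$. If $d\le2$, then
$\conv(G\cdot v)$ is a spectrahedron. If $d\ge3$, then it is not a projected
spectrahedron.
\end{theorem}

\begin{proof}
If $d\le2$, then $V$ is the trivial, defining or adjoint module, or it
consists of the complex symmetric, complex skew-symmetric, or traceless
quaternionic Hermitian matrices. In the unitary case $v$ is fixed by $U(n-k)$,
so we may replace $SU(n)$ by $U(n)$ without changing the orbit. The module is
then polar, and the orbitope is a spectrahedron by \cite{KS}.

Let $d\ge3$, and restrict to the subgroup $SO(n)$ of real matrices. Its
maximal torus is conjugate in $U(n)$ to the diagonal matrices with entries
$t_1,\dots,t_r,t_1^{-1},\dots,t_r^{-1}$, followed by $1$ if $n$ is odd. Some
permutation of $\lambda$ has all its non-zero entries in the first $r$
positions. So $V$ has an $SO(n)$-weight of $\ell_1$-norm $d$. The weights of
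the modules \eqref{eq:list} have $\ell_1$-norm at most two, so $V$ is not a
sum of such modules.

Each point of $X=G\cdot v$ is fixed by $SU(N)$ or $Sp(N)$ for a complex or
quaternionic subspace $N$ of codimension $k$. It is therefore fixed by
$SO(N\cap\R^n)$, and its support is at most $2k$ or $4k$. As $X$ spans $V$,
Theorems~\ref{thm:main} and~\ref{thm:sch} apply.
\end{proof}

Two cases of \cite[Question~8]{SSS} are left open by Theorem~\ref{thm:class}.
The first concerns vectors of large support, for which there is no room to
form the family \eqref{eq:family}.

\begin{question}
For large $n$, does the equivalence in Theorem~\ref{thm:class} hold without a
bound on the support?
\end{question}

The second concerns reducible modules of degree two. These contain further
spectrahedra, such as the convex hull of the pairs $(x,xx^T)$ with
$x\in\sphere^{n-1}$.

\begin{question}
Which tuples of vectors and matrices of small support have a spectrahedral
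orbitope?
\end{question}

\section{Cubic Orbitopes}\label{sec:cubic}

Having only exposed faces, and being basic semi-algebraic, are properties that
can be lost under projection. Both are inherited by \emph{slices}, that is, by
intersections with affine spaces. For the first property, this holds because
each face of a slice is a slice of a face. In degree three, the projection in
Theorem~\ref{thm:main} has a linear section, and this produces a slice.

\begin{theorem}\label{thm:slice}
In Theorem~\ref{thm:main}, suppose that the span of $X$ has degree exactly
three. Then $\cV_m$ is affinely isomorphic to a slice of $K=\conv(X)$.
\end{theorem}

\begin{proof}
The span of $X$ lies in a direct sum of tensor powers of $\R^n$ of order at
most three. A tensor of such an order that is fixed by $SO(N)$, with
$\dim N\ge4$, is also fixed by $O(N)$. Hence $X$ is invariant under $O(n)$.

We keep the notation from the proofs of Theorems~\ref{thm:tensor}
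and~\ref{thm:main}, and we absorb the rescaling of $\cT$ into $\tau$. Here
$W_1=A\otimes M$ and $W_2=B\otimes M$, and $J$ identifies $E$ with
$R\otimes\Sym_2M$. Let $O(m)$ act on these three spaces through $M$, and
trivially on $F$. Then $g\cdot J\rho_y=J\rho_{gy}$ for $g\in O(m)$. With
$\Phi$ as in \eqref{eq:face}, the face $\widetilde\Phi=K\cap\tau^{-1}(J\Phi)$
is mapped onto $\cV_m$ by $\widetilde p(x)=p(J^T\tau(x))$.

Fix a unit vector $u\in M$. The tensor $J\rho_u$ is fixed by the stabilizer
$O(m-1)$ of $u$. It is also fixed when we change the sign on two of the spaces
$E,W_1,W_2$. By averaging, we find a point $x\in K$ with $\tau(x)=J\rho_u$
that has all these symmetries. Decompose $x$ according to
$\R^n=E\oplus W_1\oplus W_2\oplus F$. In each non-zero component, the numbers
of factors $E$, $W_1$ and $W_2$ have the same parity. Apart from factors $F$,
such a component therefore lies in
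\[
 E\otimes W_1\otimes W_2,\qquad E\otimes E,\qquad W_1\otimes W_1,\qquad
 W_2\otimes W_2,\qquad\hbox{or}\qquad\R .
\]
As an $O(m)$-module, each of these embeds in a sum of copies of
$M^{\otimes j}$ with $j\in\{0,2,4\}$.

The $O(m-1)$-invariants in $M^{\otimes j}$ are spanned by tensor products of
copies of $u$ and of the identity matrix \cite[Chapter~5]{GW}. Thus $g\cdot x$
is an even polynomial of degree at most four in $y=gu$. On the sphere it can
be written as $s(y^{\otimes4})$ for a linear map $s$. Since
$\tau(g\cdot x)=J\rho_y$, we have $s(\cV_m)\subseteq\widetilde\Phi$, and
$\widetilde p\circ s$ is the identity on the affine hull of $\cV_m$.

Finally, let $z$ lie in that affine hull, and suppose that $s(z)\in K$. Then
$s(z)$ lies in the affine hull of the face $\widetilde\Phi$, and hence in
$\widetilde\Phi$. So $z=\widetilde p(s(z))\in\cV_m$. This shows that
$s(\cV_m)$ is the intersection of $K$ with the affine hull of $s(\cV_m)$.
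\end{proof}

The next example uses the copositive matrices of Horn and Hildebrand
\cite{Hil}. It is a slice of the cone of completely positive
$5\times5$-matrices, which is known to have non-exposed faces \cite{Zhang}.

\begin{example}[A planar slice of $\cV_5$]\label{ex:horn}
Intersect $\cV_5$ with the fixed space of the coordinate sign changes and the
dihedral permutations of the five coordinates. By averaging, this slice equals
the projection of $\cV_5$ to the fixed space. Put $x_i=y_i^2$ and read indices
modulo $5$. The slice is the section $a+2b+2c=1$ of the cone $H$ generated by
\[
 (a,b,c)\,=\,\Bigl(\sum_ix_i^2,\ \sum_ix_ix_{i+1},\ \sum_ix_ix_{i+2}\Bigr)
 \qquad\hbox{for }x\in\R^5_{\ge0}.
\]

We claim that $\ell_\theta=a-2b\cos\theta+2c\cos2\theta$ is non-negative on
$H$ for small $\theta\ge0$. As a circulant quadratic form in $x$, it has the
negative eigenvalue
$1-2\cos\theta\cos\frac{2\pi}5+2\cos2\theta\cos\frac{4\pi}5$, with an
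eigenvector whose coordinates sum to zero. So its minimum on the simplex is
attained on the boundary, say where $x_5=0$. There it equals
\[
 \Bigl|\sum_{j=1}^4(-1)^je^{\sqrt{-1}\,j\theta}x_j\Bigr|^2
 \,+\,2(\cos2\theta+\cos3\theta)\,x_1x_4\ \ge\ 0 .
\]

The cone $H$ contains $(1,0,0)$, $h=(2,1,0)$, and $\gamma(t)=(2+t^2,2t,1)$ for
$t\ge0$. The last point comes from $x=(1,t,1,0,0)$. We compute
\[
 \ell_\theta(\gamma(t))=(t-2\cos\theta)^2
 \qquad\hbox{and}\qquad \ell_\theta(h)=2-2\cos\theta .
\]
The face exposed by $\ell_0$ thus spans the plane through $\gamma(2)$ and $h$.
If $\mu\gamma(2)+\nu h\in H$, then applying $\ell_\theta$ and letting
$\theta\to0$ gives $\nu\ge0$. So $\gamma(2)$ spans an extreme ray. A
supporting functional at $\gamma(2)$ also vanishes on $\gamma'(2)$, and hence
is a multiple of $\ell_0$. This extreme ray is therefore not exposed.

For $t$ slightly less than $2$, the point $\gamma(t)$ is on the boundary of
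$H$. For $t>2$ it is in the interior, because
$\gamma(t)=\gamma(2)+(2t-4)h+(t-2)^2(1,0,0)$. So one irreducible conic
contains both a boundary arc and an interior arc of the slice. Suppose that
the slice were defined by finitely many inequalities $g_j\ge0$. Some $g_j$
changes sign at a general point of the boundary arc, so it vanishes to odd
order along the conic. It then also changes sign at a general point of the
interior arc, which is impossible. \qed
\end{example}

Taking $m=5$ in Theorem~\ref{thm:slice}, we conclude the following.

\begin{corollary}\label{cor:cubic}
Let $v$ have support at most $k$ and generate an $SO(n)$-module of degree
three, where $n\ge27k$. Then the orbitope of $v$ has a non-exposed face, and
it is not a basic closed semi-algebraic set.
\end{corollary}

\section{Grassmann Orbitopes}\label{sec:grass}

The \emph{Grassmann orbitope} $\cG_{d,n}$ is the convex hull of the
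decomposable unit vectors in $\wedge_d\R^n$. These have support at most $d$.
By Theorem~\ref{thm:class}, $\cG_{d,n}$ is not a projected spectrahedron when
$d\ge3$ and $n\ge20d$, which answers the question at the end of \cite{SSS}.

A $d$-form whose maximum on $\cG_{d,n}$ is $1$ is a \emph{calibration}, and
the oriented $d$-planes that attain this maximum are \emph{calibrated}
\cite{HL}. The sets of calibrated planes have been classified in low
dimensions; see \cite{Mor}. For $d=3$, the construction of
Section~\ref{sec:tensor} can be carried out explicitly, and it shows that
these sets have arbitrary topology in general.

\begin{theorem}\label{thm:calib}
Let $Z\subseteq\sphere^{m-1}$ be non-empty and cut out by quadratic forms.
There is a calibration of degree three whose set of calibrated planes is
isomorphic to $Z$ as a real algebraic set.
\end{theorem}

\begin{proof}
Write $Z=\{y\in\sphere^{m-1}:yy^T\in L\}$ for a subspace $L\subseteq\Sym_2M$.
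Put $W=\R^3\otimes M$, so that
\begin{equation}\label{eq:cauchy}
 \wedge_2W\,=\,(\wedge_2\R^3\otimes\Sym_2M)\,\oplus\,(\Sym_2\R^3\otimes\wedge_2M).
\end{equation}
Let $E$ be the subspace $\wedge_2\R^3\otimes L$ of $\wedge_2W$, and let
$J:\wedge_2W\to E$ be the orthogonal projection. Define a $3$-form $\varphi$
on $E\oplus W$ by $\varphi(e\wedge w\wedge w')=\inner{e,J(w\wedge w')}$, and
let it vanish on the other summands of $\wedge_3(E\oplus W)$.

Every oriented $3$-plane $\xi$ has an oriented orthonormal basis
$s_iu_i+c_iw_i$, for $i=1,2,3$, whose components in $E$ are orthogonal and
whose components in $W$ are orthogonal. Here $u_i\in E$ and $w_i\in W$ are
unit vectors, and $s_i=\sin\alpha_i$, $c_i=\cos\alpha_i$ with
$0\le\alpha_i\le\pi/2$. With indices modulo $3$,
\begin{equation}\label{eq:comass}
 \varphi(\xi)\,=\,\sum_is_ic_{i+1}c_{i+2}\inner{u_i,J(w_{i+1}\wedge w_{i+2})}
 \ \le\ \sum_is_ic_{i+1}c_{i+2}.
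\end{equation}
The right side equals
\[
 \sin(\alpha_1+\alpha_2)\,c_3\,+\,
 \tfrac12\bigl(\cos(\alpha_1+\alpha_2)+\cos(\alpha_1-\alpha_2)\bigr)\,s_3 .
\]
It is at most $1$ when $s_3=0$, and it is $2/\sqrt3>1$ when all $s_i^2$ are
$1/3$. At a maximum we therefore have $s_3>0$, and then $\alpha_1=\alpha_2$.
By symmetry all three angles agree, and the value is $3s_1c_1^2$. So the
maximum is $2/\sqrt3$, and it is attained only when all $s_i^2$ are $1/3$.

In that case, equality holds in \eqref{eq:comass} if and only if
$w_{i+1}\wedge w_{i+2}$ lies in $E$ and equals $u_i$ for all $i$. This means
that $P=\mathrm{span}(w_1,w_2,w_3)$ satisfies $\wedge_2P\subseteq E$, and that
$\xi$ is the graph of $1/\sqrt2$ times the Hodge star $P\to\wedge_2P$. So the
planes with $\varphi(\xi)=2/\sqrt3$ correspond to the oriented $3$-planes
$P\subseteq W$ with $\wedge_2P\subseteq E$.

To find these, regard $w,w'\in P$ as linear maps $\R^3\to M$. The second
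component of $w\wedge w'$ in \eqref{eq:cauchy} vanishes, so $w(f)$ and $w'(f)$
are linearly dependent for every $f\in\R^3$. Suppose that $w$ has rank at
least two, and write $w'(f)=\mu(f)w(f)$ off the kernel of $w$. If $w(f)$ and
$w(f')$ are independent, then $\mu(f)=\mu(f+f')=\mu(f')$. It follows that
$\mu$ is constant and that every $w'\in P$ is a multiple of $w$, a
contradiction. Hence all non-zero elements of $P$ have rank one. Evaluating
any two at a general $f$ shows that they have the same image. Thus
$P=\R^3\otimes y$ for a unit vector $y$, and the sign of $y$ records the
orientation. The condition $\wedge_2P\subseteq E$ now says that $y\in Z$.

We conclude that $\frac{\sqrt3}2\varphi$ is a calibration, and that its
calibrated planes are parametrized bijectively by a polynomial map on $Z$. The
component of such a plane in $\wedge_3W$ is a fixed non-zero multiple of
$y^{\otimes3}$. Contracting two factors recovers $y$, so the inverse map is
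linear.
\end{proof}

\begin{corollary}
For every non-empty compact real algebraic set $Y$, there is a calibration of
degree three whose set of calibrated planes is homeomorphic to four disjoint
copies of $Y$. This applies in particular to every closed smooth manifold.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:calib} with Lemma~\ref{lem:quadrics}. A closed smooth
manifold is diffeomorphic to a real algebraic set by the Nash-Tognoli theorem
\cite[\S14.1]{BCR}.
\end{proof}

\end{document}
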